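# Symmetric Coalgebras and Transfinite Games: Cofree Commutative Comonoids without the Sequoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gowers and Laird proved that, in a distributive and decomposable sequoidal category, the final coalgebras for the functors $A\oslash-$ are cofree commutative comonoids, provided that they turn products into tensor products. Their construction breaks down for games with transfinite plays, and they raised the problem of finding another.

We give a construction that applies to a single object of an arbitrary symmetric monoidal category. A final coalgebra $E$ for a strong functor is the cofree commutative comonoid if every coalgebra has exactly one *diagonal* into $E\otimes E\otimes E$. This contains the theorem of Gowers and Laird and the formula of Melliès, Tabareau and Tasson, and it has a converse. Applying it to *symmetric* coalgebras for $A\otimes-$, we construct all cofree commutative comonoids in the category of games of length less than $\alpha$, for every infinite regular cardinal $\alpha$. For $\alpha>\omega$ the earlier criteria fail in this category. We also show that the hypothesis on diagonals cannot be dropped, even for a bifree algebra.

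## 1 Introduction

A model of a higher-order language with state must allow several procedures to share one object. In game semantics this is the job of the exponential, whose canonical form is the cofree commutative comonoid [8]. It is especially useful to know that the exponential is a final coalgebra, since stateful objects can then be defined by their transitions and compared by coinduction [4].

### 1.1 Finite multisets, coalgebraically

The idea can be seen in the category of sets and relations. A relation $\beta\colon X\to A\times X$, together with a set of accepting states, is a nondeterministic automaton. Call it *symmetric* if reading $a$ and then $b$ always leads to the same states as reading $b$ and then $a$. The set $\mathcal M(A)$ of finite multisets is a symmetric automaton, in which a transition removes an element and only the empty multiset accepts.

A morphism $X\to\mathcal M(A)$ must relate $x$ to the empty multiset exactly when $x$ accepts. It must relate $x$ to $m+[a]$ exactly when it relates some $a$-successor of $x$ to $m$. If $X$ is symmetric, the choice of $a$ does not matter, so there is exactly one such morphism. Thus $\mathcal M(A)$ is final among symmetric automata.

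The set $\mathcal M(A)\times\mathcal M(A)$ has two transition relations, one for each factor. Exactly one relation from $X$ is a morphism for both: it relates $x$ to $(m,m')$ when $x$ accepts $m+m'$. We call it a *diagonal*. For $X=\mathcal M(A)$ it is the comultiplication of the cofree commutative comonoid.

### 1.2 The cofree commutative comonoid as a final symmetric coalgebra

Gowers and Laird [4] use the sequoid $\oslash$ of [9], for which Hyland's exponential [5] is the final coalgebra $\nu A$ of $A\oslash-$. Their main theorem concerns a distributive, decomposable sequoidal category with products and with all the coalgebras $\nu A$. It says that if every canonical map $\nu A\otimes\nu B\to\nu(A\times B)$ is invertible, then each $\nu A$ is the cofree commutative comonoid on $A$. They show that the conclusion fails for transfinite games. They suggest that the exponential there should have an unlimited supply of copies of $A$, but prove no universal property for it.

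Our main theorem (Theorem 6) replaces $A\oslash-$ by any strong functor, and allows the class of coalgebras to be restricted. It needs no sequoid, no products and no terminal unit. Its one hypothesis is the existence and uniqueness of diagonals. The argument develops that of [4], which also proves equations between maps into a tensor product by finality. Theorem 9 is a converse: under mild conditions, the final coalgebras are all cofree exactly when they all satisfy our hypothesis.

The extra generality settles the transfinite case. The game with unlimited copies is the final symmetric coalgebra for $A\otimes-$, and it is the cofree commutative comonoid (Theorem 15).

There are three other close results. Melliès, Tabareau and Tasson [10] construct the exponential as a limit of symmetric powers that is preserved by the tensor. Garner and Lemay [2], following Kelly [6], study *algebraically free* commutative monoids; our symmetric coalgebras are the duals of their commuting actions, with a counit added. Geoffroy, Tasson and Walch [3] characterize the cofree exponentials among the *finitary* ones. Every cofree comonoid obtained in these ways satisfies our hypothesis (Proposition 8), while the transfinite exponential satisfies none of theirs (Proposition 16).

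One would like to dispense with the hypothesis altogether. Section 3.4 shows that this is impossible. In particular, a bifree algebra for $A\oslash-$ need not be cofree. This settles a point left open in a footnote of [4, §3.4], and corrects a claim made in that section.

## 2 Strong functors and their coalgebras

### 2.1 Coalgebras with a counit

Let $(\mathcal C,\otimes,I)$ be a symmetric monoidal category. We suppress associators and unitors, and write $f;g$ for $f$ followed by $g$. A commutative comonoid $E$ with a map $\mathsf{der}\colon E\to A$ is *cofree on $A$* if every map $f\colon B\to A$ from a commutative comonoid is $f^\dagger;\mathsf{der}$ for exactly one comonoid morphism $f^\dagger$.

**Definition 1** ([7]). A *strong functor* is a functor $F\colon\mathcal C\to\mathcal C$ with a natural transformation $\mathsf{st}_{X,Y}\colon FX\otimes Y\to F(X\otimes Y)$ satisfying
$$\mathsf{st}_{X,I}=\mathrm{id},\qquad(\mathsf{st}_{X,Y}\otimes\mathrm{id});\mathsf{st}_{X\otimes Y,Z}=\mathsf{st}_{X,Y\otimes Z}.$$
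We write $A=FI$ and $w_X=\mathsf{st}_{I,X}\colon A\otimes X\to FX$.

**Definition 2.** A *coalgebra* is an object $X$ with maps $\beta\colon X\to FX$ and $\epsilon\colon X\to I$. A map $g$ *commutes with* $\beta$ and $\beta'$ if $g;\beta'=\beta;Fg$. A *morphism of coalgebras* is such a map that also preserves $\epsilon$. We put $\mathsf{der}=\beta;F\epsilon\colon X\to A$, and note that morphisms preserve $\mathsf{der}$.

A commutative comonoid $(B,\delta,\epsilon)$ and a map $f\colon B\to A$ give an *induced coalgebra*
$$B_f=(B,\ \delta;(f\otimes\mathrm{id});w_B,\ \epsilon).$$

If $I$ is terminal, then $\epsilon$ carries no information and these are ordinary coalgebras. We shall use two examples.

**Symmetric coalgebras.** Take $F=A\otimes-$ with the identity strength. A coalgebra is *symmetric* if
$$\beta;(\mathrm{id}\otimes\beta)\colon X\to A\otimes A\otimes X$$
is unchanged by exchanging the two copies of $A$. Every $B_f$ is symmetric.

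**The sequoid.** A *sequoidal category* [4, §2.2] has a subcategory $\mathcal C_s$ of strict maps, containing the isomorphisms and the product structure. It has a right action $\oslash\colon\mathcal C_s\times\mathcal C\to\mathcal C_s$, with isomorphisms $A\oslash I\cong A$ and $\mathsf{passoc}\colon(A\oslash X)\oslash Y\cong A\oslash(X\otimes Y)$. It also has natural maps $\mathsf{wk}\colon A\otimes X\to A\oslash X$ compatible with these isomorphisms.

Such a category is *distributive* if each $-\oslash X$ preserves products. It is *decomposable* if $I$ is terminal and the maps $\mathsf{wk}$ make $A\otimes B$ the product of $A\oslash B$ and $B\oslash A$.

The coherence conditions make $\mathsf{wk};\mathsf{passoc}$ a strength for $F=A\oslash-$, with $FI\cong A$ and $w=\mathsf{wk}$. For strict $g$, the maps $g\oslash\mathrm{id}$ commute with the strengths.

### 2.2 Diagonals

Given $\beta\colon X\to FX$ and an object $Y$, put
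$$\beta\rhd Y=(\beta\otimes\mathrm{id});\mathsf{st}_{X,Y}\colon X\otimes Y\to F(X\otimes Y).$$
A tensor product of coalgebras $(Y_i,\gamma_i,\epsilon_i)$ therefore has a structure map $\gamma^{(i)}$ for each factor. It is obtained by moving $Y_i$ to the front, applying $\gamma_i\rhd-$, and moving $Y_i$ back under $F$.

**Definition 3.** A *diagonal* from a coalgebra $(X,\beta,\epsilon)$ is a map $d\colon X\to Y_1\otimes\dots\otimes Y_n$ that commutes with $\beta$ and $\gamma^{(i)}$ for every $i$, and satisfies $d;(\epsilon_1\otimes\dots\otimes\epsilon_n)=\epsilon$.

For $n=1$ a diagonal is a morphism of coalgebras. For $n=0$ it is the counit.

**Lemma 4.**

1. A diagonal followed by a permutation of the factors is a diagonal.
2. If $d\colon X\to Y_1\otimes\dots\otimes Y_n$ and $e\colon Y_j\to Z_1\otimes\dots\otimes Z_m$ are diagonals, where $m\ge0$, then so is $d;(\mathrm{id}\otimes e\otimes\mathrm{id})$.
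3. The comultiplication $\delta\colon B_f\to B_f\otimes B_f$ is a diagonal, and the map $\mathsf{der}$ of $B_f$ is $f$.

*Proof.* See Appendix A.1. ∎

## 3 Constructing cofree commutative comonoids in symmetric monoidal categories

### 3.1 The coalgebraic construction under the diagonal hypothesis

**Definition 5.** Let $\mathcal V$ be a class of coalgebras. A member $E$ of $\mathcal V$ is *diagonally final in $\mathcal V$* if every $X\in\mathcal V$ has exactly one morphism to $E$ and exactly one diagonal into $E\otimes E\otimes E$.

**Theorem 6.** *Let $F$ be a strong functor on a symmetric monoidal category, and let $(E,\gamma,\epsilon)$ be diagonally final in $\mathcal V$.*

1. *There is exactly one diagonal $\mu\colon E\to E\otimes E$. It makes $E$ a commutative comonoid, and the induced coalgebra $E_{\mathsf{der}}$ is $(E,\gamma,\epsilon)$.*
2. *If $B$ is a commutative comonoid and $B_f\in\mathcal V$, there is exactly one comonoid morphism $f^\dagger\colon B\to E$ with $f^\dagger;\mathsf{der}=f$.*

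*In particular, if $\mathcal V$ contains the induced coalgebras, then $E$ is the cofree commutative comonoid on $A=FI$.*

*Proof.* We use Lemma 4 throughout. Let $d\colon E\to E^{\otimes3}$ be the diagonal, and put $\mu=d;(\mathrm{id}\otimes\mathrm{id}\otimes\epsilon)$. Then $\mu$ is a diagonal. The maps $\mu;(\mathrm{id}\otimes\epsilon)$ and $\mu;(\epsilon\otimes\mathrm{id})$ are endomorphisms of the coalgebra $E$, so they are identities. The maps $\mu;(\mu\otimes\mathrm{id})$ and $\mu;(\mathrm{id}\otimes\mu)$ are diagonals into $E^{\otimes3}$, so they are equal.

Suppose that $k,k'\colon X\to E\otimes E$ are diagonals, with $X\in\mathcal V$. Then $k;(\mathrm{id}\otimes\mu)=k';(\mathrm{id}\otimes\mu)$. Since $\mathrm{id}\otimes\mu$ is split monic, $k=k'$. In particular $\mu$ is unique, and is unchanged by the symmetry. So $E$ is a commutative comonoid.

As $\mu$ is a diagonal, we have $\mu;(\gamma\otimes\mathrm{id});\mathsf{st}_{E,E}=\gamma;F\mu$. Composing with $F(\epsilon\otimes\mathrm{id})$, and using naturality of $\mathsf{st}$ and the counit law, we obtain
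$$\mu;(\mathsf{der}\otimes\mathrm{id});w_E=\gamma.$$
This proves (1).

For (2), let $f^\dagger\colon B_f\to E$ be the morphism of coalgebras. It preserves counits and $\mathsf{der}$, so $f^\dagger;\mathsf{der}=f$. Both $f^\dagger;\mu$ and $\delta;(f^\dagger\otimes f^\dagger)$ are diagonals from $B_f$, so they are equal. Hence $f^\dagger$ is a comonoid morphism.

Conversely, let $g$ be a comonoid morphism with $g;\mathsf{der}=f$. Then
$$g;\gamma=g;\mu;(\mathsf{der}\otimes\mathrm{id});w_E=\delta;(f\otimes g);w_E=\delta;(f\otimes\mathrm{id});w_B;Fg.$$
So $g$ is a morphism of coalgebras $B_f\to E$, and $g=f^\dagger$. ∎

### 3.2 Comparison with earlier constructions

In a distributive sequoidal category, the two structure maps on $\nu A\otimes\nu B$ pair to give a coalgebra for $(A\times B)\oslash-$. The map
$$\mathsf{coh}_{A,B}\colon\nu A\otimes\nu B\to\nu(A\times B)$$
of [4, §3.3] is the unique morphism out of this coalgebra. Write $A^3=(A\times A)\times A$.

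**Proposition 7.** *In a distributive sequoidal category with $I$ terminal, suppose that $\mathsf{coh}_{A,A}$ and $\mathsf{coh}_{A\times A,A}$ exist and are invertible. Then $\nu A$ is diagonally final among all coalgebras for $A\oslash-$.*

*Proof.* Consider the isomorphism
$$c=(\mathsf{coh}_{A,A}\otimes\mathrm{id});\mathsf{coh}_{A\times A,A}\colon(\nu A)^{\otimes3}\to\nu(A^3).$$
By the definition of $\mathsf{coh}$ and naturality of the strength, $c$ commutes with $\gamma^{(i)}$ and the $i$th component of the structure map of $\nu(A^3)$, for each $i$. So $d\colon X\to(\nu A)^{\otimes3}$ is a diagonal exactly when $d;c$ is a morphism from the coalgebra
$$\langle\beta,\beta,\beta\rangle\colon X\to(A\oslash X)^3\cong A^3\oslash X.$$
There is exactly one such morphism. ∎

Thus Theorem 6 contains the theorem of [4]. Even in that setting, decomposability is unnecessary and two instances of $\mathsf{coh}$ suffice.

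For a coalgebra of $A\otimes-$, define $\beta_n\colon X\to A^{\otimes n}$ by $\beta_0=\epsilon$ and $\beta_{n+1}=\beta;(\mathrm{id}\otimes\beta_n)$.

**Proposition 8.** *Let $F=A\otimes-$.*

1. *(The setting of [10].) Let $p\colon A\to I$. Suppose that $E$ is the limit of the diagram formed by the objects $A^{\otimes n}$, their permutations and the maps $p\otimes\mathrm{id}$, and that each $Y\otimes-$ preserves this limit. Then $E$ is diagonally final among the symmetric coalgebras with $\beta;(p\otimes\mathrm{id})=\mathrm{id}$.*
2. *(The setting of [2].) Let $E$ be a commutative comonoid with a map $\mathsf{der}\colon E\to A$. Suppose that $E$ is algebraically cofree: composing with $\mathsf{der}\otimes\mathrm{id}$ is an isomorphism from the category of $E$-comodules to that of symmetric maps $X\to A\otimes X$. Then $E_{\mathsf{der}}$ is diagonally final among symmetric coalgebras.*
3. *(The setting of [3].) Let $E$ be cofree on $A$. Suppose that it is finitary: for each $k$, the maps $\gamma_{n_1}\otimes\dots\otimes\gamma_{n_k}$ out of $E^{\otimes k}$ are jointly monic. Then $E_{\mathsf{der}}$ is diagonally final among induced coalgebras.*

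*Proof.* See Appendix A.2. ∎

In case (1), $B_f$ belongs to the class exactly when $f;p=\epsilon$. Taking $A=A_0\times I$, Theorem 6 makes $E$ cofree on $A_0$, which is the result of [10].

### 3.3 A converse

Suppose that $\mathcal C$ has finite products, and consider either of the following situations.

- **(S)** $\mathcal C$ is distributive sequoidal with $I$ terminal, $F_A=A\oslash-$, and $\mathcal V_A$ is the class of all coalgebras.
- **(T)** The maps $\mathrm{pr}_1\otimes\mathrm{id}$ and $\mathrm{pr}_2\otimes\mathrm{id}$ out of each $(A\times B)\otimes Y$ are jointly monic, $F_A=A\otimes-$, and $\mathcal V_A$ is the class of symmetric coalgebras.

Write $E_A$ for the final object of $\mathcal V_A$. We say that $E_A$ *is cofree* if it is induced by a cofree commutative comonoid on $A$.

**Theorem 9.** *In either situation, if $E_A$ and $E_{A^3}$ exist and are cofree, then $E_A$ is diagonally final in $\mathcal V_A$.*

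*Proof.* The tensor is the product in the category of commutative comonoids. So $T=E_A^{\otimes3}$ is cofree on $A^3$, by way of $f=\langle f_1,f_2,f_3\rangle$, where $f_i$ applies $\mathsf{der}$ to the $i$th factor and $\epsilon$ to the others. Hence $T_f\cong E_{A^3}$ is final in $\mathcal V_{A^3}$.

Let $\tau$ be the structure map of $T_f$, and let $\pi_i\colon F_{A^3}\to F_A$ be induced by the $i$th projection. The counit laws and the axioms for the strength give
$$\tau;\pi_i=\delta_T;(f_i\otimes\mathrm{id});w_T=\gamma^{(i)}.$$

Given $(X,\beta,\epsilon)\in\mathcal V_A$, the map $\langle\mathrm{id},\mathrm{id},\mathrm{id}\rangle\colon A\to A^3$ gives a coalgebra $(X,\beta',\epsilon)\in\mathcal V_{A^3}$ with $\beta';\pi_i=\beta$. The $\pi_i$ are jointly monic. So a map $X\to T$ is a diagonal exactly when it is a morphism $(X,\beta',\epsilon)\to T_f$, and there is exactly one of these. ∎

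**Corollary 10.** *In either situation, suppose that every $E_A$ exists. Then the $E_A$ are all cofree if and only if they are all diagonally final.* ∎

Theorem 9 uses $A^3$ as well as $A$. We do not claim that cofreeness of a single $E_A$ forces it to be diagonally final.

### 3.4 The hypothesis cannot be dropped

**Proposition 11.** *There is a symmetric monoidal closed category with finite products in which every object has a final symmetric coalgebra, but only $I$ has a cofree commutative comonoid.*

*Proof.* The objects are $0$ and the monomials $nz^k$, for integers $n\ge1$ and $k\ge0$. Order them by degree and then by coefficient, with $0$ least. There is one morphism $a\to b$ if $a\ge b$, and none otherwise.

Let $a\otimes b$ be the leading term of $a+b$, and let $I=0$. Products are maxima. Since the order is a well-order, we may take $a\multimap b$ to be the least $x$ with $x\otimes a\ge b$.

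For $a=nz^k$, the coalgebras $x\ge a\otimes x$ are the monomials of degree greater than $k$. All are symmetric, and $z^{k+1}$ is final. For $a=0$ the final coalgebra is $0$. However, $x\ge x\otimes x$ only for $x=0$, so no comonoid maps to any $a\ne0$. ∎

A final coalgebra is *bifree* if the inverse of its structure map is an initial algebra. It is stated in [4, §3.4] that $\mathsf{coh}$ is invertible whenever the $\nu A$ are bifree. Initiality does provide a section of $\mathsf{coh}$, but this need not be an inverse.

**Theorem 12.** *There is a distributive, decomposable sequoidal category with all products in which every functor $A\oslash-$ has a bifree algebra $\nu A$, and which has an object $S$ such that $\nu S$ carries no cofree commutative comonoid on $S$.*

*Proof.* See Appendix A.3. ∎

## 4 Transfinite games

The sequoid analyses a play by removing the copy of $A$ that contains its *first* move. Since $1+\omega=\omega$, repeating this never reaches a copy that was opened after infinitely many others. A coalgebra for $A\otimes-$ lets us remove any copy. We shall remove the one containing the *last* move, which always shortens the play. Symmetry then shows that every other choice gives the same result.

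### 4.1 Games and strategies

We recall the completely negative games of [4, §4.1], which extend those of [1]. Fix an infinite regular cardinal $\alpha$. All sequences have length less than $\alpha$, and limit ordinals count as even. A set of sequences is *limit-closed* if it contains each sequence of limit length whose proper prefixes it contains.

A *game* $A$ is a non-empty, prefix-closed, limit-closed set $P_A$ of sequences of moves, called positions. Player $O$ moves from positions of even length, and $P$ from those of odd length. A position of $A\otimes B$ is an interleaving of positions of $A$ and $B$ in which $P$ always moves in the same component as the preceding move. The game $I$ has no moves, and is terminal.

A *play* from $X$ to $Y$ is an interleaving $s$ of a position of $X$ with one of $Y$, such that no prefix has odd length in $X$ and even length in $Y$. We say that $s$ lies *over* its projection $s|_Y$. It is $P$'s turn if $s|_X$ has even length and $s|_Y$ has odd length, and $O$'s turn otherwise.

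A *strategy* $X\to Y$ is a non-empty, prefix-closed, limit-closed set of plays that contains all extensions by $O$ of its members, and at most one extension by $P$ of each. The composite of $\sigma\colon X\to Y$ and $\tau\colon Y\to Z$ is
$$\sigma;\tau=\{z|_{X,Z} : z|_{X,Y}\in\sigma,\ z|_{Y,Z}\in\tau\},$$
and such sequences $z$ are called *interactions*. A tensor product of strategies consists of the plays whose two projections belong to the given strategies. By [4, §4.1], these operations satisfy the laws of a symmetric monoidal category, with copycat strategies as structural maps.

**Lemma 13.** *Copycat strategies are limit-closed, and limit-closure is preserved by tensor and composition.*

*Proof.* See Appendix A.4. ∎

We call the resulting category $\mathcal G(\alpha)$.

**Remark.** The summary in [4] does not mention limit-closure of strategies, and allows any additively indecomposable $\alpha$. Limit-closure is already needed for the final coalgebra found there. Without it, a strategy with an infinite play and its restriction to finite plays can solve the same corecursive equation.

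Regularity is in turn needed for limit-closed strategies to compose. If $\operatorname{cf}\alpha<\alpha$, a strategy $Y\to Z$ can spend $\alpha$ moves of $Y$ in answering $\operatorname{cf}\alpha$ questions in $Z$, and the limit of the visible plays then has no witness.

For a strategy $\sigma\colon X\to Y$ and $t\in P_Y$, let $\sigma[t]$ be the set of plays of $\sigma$ over $t$, with each move of $Y$ replaced by a blank symbol.

A *relabelling* is a map $\phi\colon P_{Y'}\to P_Y$ that preserves lengths and prefixes and, for each $t$ of odd length, is a bijection from the one-move extensions of $t$ to those of $\phi(t)$. It determines a copycat strategy $\phi^*\colon Y\to Y'$.

**Lemma 14.**

1. *A strategy $\sigma$ is determined by the sets $\sigma[t]$. If $t$ is empty or of limit length, then $\sigma[t]$ is determined by the sets $\sigma[t']$ for the proper prefixes $t'$ of $t$.*
2. *Let $\beta\colon X\to A\otimes X$, and write $\Phi(g)=\beta;(\mathrm{id}_A\otimes g)$ for $g\colon X\to Y$. For $u\in P_{A\otimes Y}$, the set $\Phi(g)[u]$ depends on $g$ only through $g[u|_Y]$.*
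3. *$(\sigma;\phi^*)[t]=\sigma[\phi(t)]$.*

*Proof.* See Appendix A.4. ∎

### 4.2 The final symmetric coalgebra

A position of $!A$ is a sequence of moves of $A$, partitioned into *threads*. Each thread must be a position of $A$, and $P$ always moves in the thread of the preceding move. Formally, we tag each move with the index at which its thread begins. There is no further restriction on the number of threads.

Let $m\colon P_{A\otimes{!A}}\to P_{!A}$ treat the moves in $A$, if there are any, as one more thread. This is a relabelling, and we put $\gamma=m^*\colon{!A}\to A\otimes{!A}$. The coalgebra is symmetric, because $m\circ(\mathrm{id}\otimes m)$ is unchanged by exchanging the two copies of $A$.

**Theorem 15.** *For every game $A$ in $\mathcal G(\alpha)$, the coalgebra $!A$ is diagonally final among symmetric coalgebras for $A\otimes-$. Hence $!A$ is the cofree commutative comonoid on $A$.*

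*Proof.* Fix a symmetric coalgebra $(X,\beta)$, with $\Phi$ as in Lemma 14. Let $Y=(!A)^{\otimes k}$. Then $\gamma^{(i)}=m_i^*$, where $m_i\colon P_{A\otimes Y}\to P_Y$ adds the moves in $A$ as a thread of the $i$th factor. So $d\colon X\to Y$ is a diagonal exactly when
$$d[m_i(u)]=\Phi(d)[u]\qquad\text{for all } i \text{ and all } u\in P_{A\otimes Y}.\tag{1}$$

For $t\in P_Y$ of successor length, define $\hat t\in P_{A\otimes Y}$ by transferring the thread containing the last move to the factor $A$. Then $t=m_i(\hat t)$ for some $i$. The position $\hat t|_Y$ is strictly shorter than $t$, since it omits the last move.

*Uniqueness.* If $d$ is a diagonal, then $d[t]=\Phi(d)[\hat t]$, which is determined by $d[\hat t|_Y]$. Together with Lemma 14(1), this determines every $d[t]$ by induction on the length $|t|$.

*Existence for $k=1$.* For even $\lambda<\alpha$, call $h\colon X\to{!A}$ a *$\lambda$-solution* if it satisfies (1) whenever $|u|\le\lambda$. By Lemma 14(2), this property depends only on the sets $h[t]$ with $|t|\le\lambda$.

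We construct $\lambda$-solutions $h_\lambda$ such that $h_\lambda[t]=h_\xi[t]$ whenever $|t|\le\xi\le\lambda$. It is enough to define $h_\lambda$ over positions of length at most $\lambda$, and to let $P$ leave any later move unanswered. The case $\lambda=0$ is trivial.

Let $\lambda$ be a limit. Take the plays already constructed, and add each play over a position of length $\lambda$ whose proper prefixes are among them. This defines a strategy, which satisfies (1) for $|u|<\lambda$. The two sides of (1) describe the strategies $h_\lambda;\gamma$ and $\Phi(h_\lambda)$, so Lemma 14(1) extends the equation to $|u|=\lambda$.

For the successor step, let $h=h_\lambda$, and define $h'=h_{\lambda+2}$ by
$$h'[t]=\begin{cases}h[t]&\text{if }|t|\le\lambda,\\ \Phi(h)[\hat t]&\text{if }|t|\in\{\lambda+1,\lambda+2\}.\end{cases}$$

We first check that $h'$ is a strategy. Fix $t$ of length $\lambda+1$. We have $h'[m(u)]=\Phi(h)[u]$ for the proper prefixes $u$ of $\hat t$, because $h$ is a $\lambda$-solution. The same holds for $\hat t$ and its one-move extensions, by definition. So over $t$, its prefixes and its one-move extensions, $h'$ is a relabelled copy of the strategy $\Phi(h)$. Each new instance of the axioms for a strategy involves only one such $t$, and therefore holds.

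We now check (1) for $h'$. It holds for $|u|\le\lambda$. Let $|u|\in\{\lambda+1,\lambda+2\}$, and put $t=m(u)$.

Suppose first that the last move of $u$ is in $A$. Then $u=\hat t$, and $u|_{!A}$ has length at most $\lambda$. Therefore
$$\Phi(h')[u]=\Phi(h)[u]=h'[t].$$

Suppose instead that the last move is in $!A$. Transfer its thread to a new middle factor, obtaining a position $v$ of $A\otimes A\otimes{!A}$. Let $v'$ be $v$ with the two copies of $A$ exchanged. Then
$$(\mathrm{id}\otimes m)(v)=u,\qquad(\mathrm{id}\otimes m)(v')=\hat t.$$

Consider the projections of $v$ and $v'$ to the last two factors. That of $v$ has length at most $\lambda+2$ and ends in $A$. That of $v'$ has length at most $\lambda$. By the cases already proved, $h';\gamma$ and $\Phi(h')$ agree over both. Lemma 14(2) and (3) now give
$$\begin{aligned}\Phi(h')[u]&=\Phi(h';\gamma)[v]=\Phi(\Phi(h'))[v],\\ \Phi(h')[\hat t]&=\Phi(h';\gamma)[v']=\Phi(\Phi(h'))[v'].\end{aligned}$$
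The right-hand sides are equal, because
$$\Phi(\Phi(h'))=\beta;(\mathrm{id}\otimes\beta);(\mathrm{id}\otimes\mathrm{id}\otimes h')$$
and $\beta$ is symmetric. So $\Phi(h')[u]=\Phi(h')[\hat t]=h'[t]$, as required.

Finally, put $h[t]=h_\lambda[t]$ for any even $\lambda\ge|t|$. Each instance of the axioms for a strategy, and of (1), involves positions of length bounded below $\alpha$. So $h$ is a morphism of coalgebras.

*Existence for $k=3$.* Pooling the threads of the three factors is a relabelling $r\colon P_{(!A)^{\otimes3}}\to P_{!A}$. It satisfies $r\circ m_i=m\circ(\mathrm{id}\otimes r)$ for each $i$. So $r^*$ is a diagonal, and hence so is $h;r^*$.

The last assertion follows from Theorem 6. ∎

The comultiplication is the copycat strategy that pools the threads of two factors, since that strategy is a diagonal. We end by showing that the earlier criteria cannot produce this comonoid. Let $\Sigma$ be the game consisting of one question and its answer.

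**Proposition 16.** *If $\alpha>\omega$, then $!\Sigma$ is not finitary, is not the limit in Proposition 8(1), and is not algebraically cofree. Its induced coalgebra for $\Sigma\oslash-$ is not final.*

*Proof.* Let $h_1\colon I\to{!\Sigma}$ answer every question, and let $h_2$ answer only the first $\omega$ questions. These are distinct, but agree after composition with each $\gamma_n$. So the $\gamma_n$ are not jointly monic, which proves the first two claims.

Make $I$ a coalgebra by the strategy $\mathsf{ok}\colon I\to\Sigma\otimes I$ that answers the question. Since $1+\omega=\omega$, both $h_1$ and $h_2$ are morphisms of coalgebras for $\Sigma\oslash-$. This proves the last claim.

Let $k_1\colon I\to{!\Sigma}\otimes\Sigma$ answer every question. Let $k_2$ do the same, except that it ignores the right-hand question if infinitely many threads have been opened before it. Both commute with $\mathsf{ok}$ and $\gamma\rhd\Sigma$, and they agree after composition with $\epsilon\otimes\mathrm{id}$. This contradicts property $(\ast)$ of algebraically cofree comonoids, proved in Appendix A.2. ∎

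## A Proofs

### A.1 Proof of Lemma 4

Definition 1 has two immediate consequences.

- **(a)** If $g$ commutes with $\beta$ and $\beta'$, then $g\otimes k$ commutes with $\beta\rhd Y$ and $\beta'\rhd Y'$ for every map $k\colon Y\to Y'$.
- **(b)** $\beta\rhd I=\beta$ and $(\beta\rhd Y)\rhd Z=\beta\rhd(Y\otimes Z)$.

By (a) and (b), the structure map belonging to a factor does not depend on the order or grouping of the other factors. This proves (1).

For (2), consider a factor $Y_i$ with $i\ne j$. By (a) with $g=\mathrm{id}$, the map $\mathrm{id}\otimes e\otimes\mathrm{id}$ commutes with the structure maps belonging to $Y_i$. For a factor $Z_l$, it commutes with those belonging to $Y_j$ and $Z_l$, by (a) with $g=e$ and by (b). It also preserves counits. Composing with $d$ proves (2).

For (3), let $\beta=\delta;(f\otimes\mathrm{id});w_B$. Coassociativity gives
$$\delta;(\beta\rhd B)=\delta;(\delta\otimes\mathrm{id});(f\otimes\mathrm{id}\otimes\mathrm{id});w_{B\otimes B}=\delta;(f\otimes\delta);w_{B\otimes B}=\beta;F\delta.$$
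The equation for the second factor follows by commutativity, and $\delta;(\epsilon\otimes\epsilon)=\epsilon$. Finally, $\beta;F\epsilon=\delta;(f\otimes\epsilon);w_I=f$. ∎

### A.2 Proof of Proposition 8

Every diagonal $d\colon X\to E^{\otimes k}$ satisfies
$$d;(\gamma_{n_1}\otimes\dots\otimes\gamma_{n_k})=\beta_{n_1+\dots+n_k}.\tag{2}$$
This follows by induction on the sum, using the equation for $\gamma^{(i)}$, where $i$ is least with $n_i>0$.

(1) Let $q_n\colon E\to A^{\otimes n}$ be the limit cone. Put $\epsilon=q_0$, and define $\gamma$ by $\gamma;(\mathrm{id}\otimes q_n)=q_{n+1}$. Then $\gamma_n=q_n$. Composing with the jointly monic maps $\mathrm{id}\otimes q_n$ shows that $\gamma$ is symmetric and that $\gamma;(p\otimes\mathrm{id})=\mathrm{id}$.

For $X$ in the stated class, the $\beta_n$ are invariant under permutations and compatible with $p$. Applying the limit property to one factor at a time gives exactly one $d$ satisfying (2). It preserves counits.

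Now compose $d;\gamma^{(i)}$ and $\beta;(\mathrm{id}\otimes d)$ with the jointly monic maps $\mathrm{id}_A\otimes q_{n_1}\otimes\dots\otimes q_{n_k}$. Both give $\beta_{1+n_1+\dots+n_k}$, by invariance under permutations. So $d$ is a diagonal.

(2) The object $E\otimes Y$ is the cofree $E$-comodule on $Y$. The hypothesis therefore gives the following property.

> $(\ast)$ For symmetric $\beta$, composition with $\epsilon\otimes\mathrm{id}$ is a bijection from the maps $X\to E\otimes Y$ commuting with $\beta$ and $\gamma\rhd Y$ to the maps $X\to Y$.

Taking $Y=I$ shows that $E$ is final. A diagonal $d$ into $E^{\otimes k}$ is determined by the diagonal $d;(\epsilon\otimes\mathrm{id})$ into $E^{\otimes(k-1)}$, so diagonals are unique by induction. They exist by Lemma 4: follow the morphism $X\to E$ by comultiplications.

(3) Diagonals are unique by equation (2). For existence, $f^\dagger$ is a morphism $B_f\to E_{\mathsf{der}}$, and we may again follow it by comultiplications. ∎

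### A.3 Proof of Theorem 12

We construct the opposite category $\mathcal D$, and take every morphism to be strict.

*The category.* A *tree* is a non-empty prefix-closed set of finite sequences. A *branch* is an infinite sequence whose finite prefixes lie in the tree. Maps of trees preserve lengths and prefixes. The tree $A\otimes B$ consists of all interleavings, and $A\oslash B$ of those that are empty or begin in $A$. A branch of either is *fair* if both its projections are infinite.

An object of $\mathcal D$ is a tree $A$ with a set $V$ of *marked* branches. A morphism $(A,V)\to(B,W)$ is a pair $(f,D)$, where $f$ is a map of trees, $D\subseteq V$ and $f(D)\subseteq W$. We call $D$ its *domain*. The identity is $(\mathrm{id},V)$, and
$$(f,D);(g,D')=(f;g,\ D\cap f^{-1}D').$$

For sets $D$ and $D'$ of branches of $A$ and $B$, let $D*D'$ consist of the fair branches, together with those whose only infinite projection lies in $D$ or $D'$. Use $*$ to define both the marks and the domains for $\otimes$ and $\oslash$. These operations are functorial, because $f\otimes g$ preserves the lengths of both projections.

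A branch of a threefold tensor lies in $(D*D')*D''$ exactly when at least two of its projections are infinite, or its only infinite projection lies in the corresponding set. The same holds for the other bracketing. So the usual structural isomorphisms of trees and the inclusions $A\oslash B\to A\otimes B$, taken with full domains, are natural and coherent.

The trivial tree $I$ is initial, and coproducts are formed by joining trees at the root. We have
$$A\otimes B=(A\oslash B)+(B\oslash A),\qquad\Big(\sum_i A_i\Big)\oslash B=\sum_i(A_i\oslash B).$$
Hence $\mathcal D^{\mathrm{op}}$ is a distributive, decomposable sequoidal category with all products.

*The bifree algebras.* Fix $(A,V)$. Let $N$ be the tree of finite interleavings of threads $0,1,2,\dots$ in $A$, opened in order. Identify $N$ with $A\oslash N$ by splitting off thread $0$.

The *rank* of a branch of $N$ is the least index of an infinite thread, or $\infty$ if there is none. For a branch $b$ of rank $0$, membership of $V*D$ does not depend on $D$. For any other $b$, it means that $D$ contains the branch left by deleting thread $0$. That branch has rank one less, where $\infty-1=\infty$.

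By recursion on rank, there is therefore exactly one set $V_N$ that contains no branch of rank $\infty$ and satisfies $V_N=V*V_N$. Then $(N,V_N)$ is a fixed point of $(A,V)\oslash-$.

Let $(\theta,D_\theta)$ be an algebra on $(X,W)$. Recursion on length gives a unique map of trees with $h=(\mathrm{id}\oslash h);\theta$. A pair $(h,D)$ is an algebra morphism exactly when $D\subseteq V_N$, $h(D)\subseteq W$, and
$$b\in D\iff b\in V*D\ \text{ and }\ (\mathrm{id}\oslash h)(b)\in D_\theta.$$
The first condition excludes branches of rank $\infty$, and both sides of the equivalence are then false for them. On finite ranks the equivalence determines $D$ by recursion. The resulting set lies in $V_N$ by induction, and $h(D)\subseteq\theta(D_\theta)\subseteq W$. So $(N,V_N)$ is initial.

Let $(\beta,D_\beta)$ be a coalgebra on $(X,W)$. Recursion on length gives a unique $h=\beta;(\mathrm{id}\oslash h)$. The conditions on $D$ are now $D\subseteq W$, $h(D)\subseteq V_N$, and
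$$b\in D\iff b\in D_\beta\ \text{ and }\ \beta(b)\in V*D.$$
The second condition excludes those $b$ for which $h(b)$ has rank $\infty$, and both sides of the equivalence are then false for them. Recursion on the rank of $h(b)$ determines the rest of $D$. We have $D\subseteq D_\beta\subseteq W$, and $h(D)\subseteq V_N$ by induction. So $(N,V_N)$ is also final.

*Failure of cofreeness.* Let $S$ be the tree with a single move. Its bifree algebra $N$ is an infinite chain, whose one branch has rank $\infty$ and is unmarked.

Let $M$ be the same chain with its branch marked. Every branch of $M^{\otimes n}$ is marked. So the unique map of trees $M\otimes M\to M$, taken with full domain, makes $M$ a commutative monoid. There is a morphism $S\to M$.

If $N$ carried the free commutative monoid on $S$, there would be a monoid morphism $h\colon N\to M$. The composite $N\otimes N\to N\to M$ has empty domain, because $N$ has no marked branch. But the composite
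$$N\otimes N\xrightarrow{\,h\otimes h\,}M\otimes M\to M$$
has every fair branch in its domain, and $N\otimes N$ has fair branches. This is a contradiction. ∎

### A.4 Proofs of Lemmas 13 and 14

*Lemma 13.* The claims for copycats and tensors follow by taking projections.

In an interaction of $\sigma$ and $\tau$, the parities of the projections to $(X,Y,Z)$ determine who moves next:

| $X$ | $Y$ | $Z$ | Next move |
|---|---|---|---|
| even | even | even | $O$, in $Z$ |
| even | even | odd | $\tau$ |
| even | odd | odd | $\sigma$ |
| odd | odd | odd | $O$, in $X$ |

Let $s$ be a play of limit length whose proper prefixes lie in $\sigma;\tau$. For each prefix of successor length, choose a witnessing interaction that ends at its last move.

These interactions form a chain. Indeed, at a first point of difference, either the same deterministic strategy would be to move in both, or both would make the next move of $s$. Their union has length less than $\alpha$, by regularity. Its projections lie in $\sigma$ and $\tau$, by limit-closure. So $s\in\sigma;\tau$. ∎

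*Lemma 14.* (1) A play over $t$ is recovered by filling in the blanks from $t$. No move of $X$ is possible while the projection to $Y$ has even length. So only the empty play lies over the empty position, and a play over a position $t$ of limit length has cofinally many moves in $Y$. Such a play belongs to $\sigma$ exactly when its proper prefixes do, and these lie over proper prefixes of $t$.

(2) A play of $\Phi(g)$ over $u$ is witnessed by a play of $\beta$ and a play of $\mathrm{id}\otimes g$ over $u$. The latter consists of a copycat play and a play of $g$ over $u|_Y$.

(3) In an interaction of $\sigma$ with $\phi^*$, each move of $Y'$ is adjacent to its copy in $Y$, apart from a possible last move that has not yet been copied. If that move is in $Y'$, append its copy, using closure of $\sigma$ under moves of $O$. If it is in $Y$, delete it. Neither change affects the visible play. Hiding $Y$ and hiding $Y'$ now give the same sequence with blanks, so $(\sigma;\phi^*)[t]\subseteq\sigma[\phi(t)]$.

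Conversely, a play of $\sigma$ over $\phi(t)$ becomes an interaction when each move of $t$ is inserted next to its copy. ∎
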